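\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Sk}{\mathfrak S}
\newcommand{\Ibin}{\mathtt I_{\mathrm{bin}}}
\newcommand{\Ilead}{\mathtt I_{\mathrm{leader}}}
\newcommand{\Ima}{\mathtt I_m}

\title{Optimal Bounds for Local Coordination and Graph Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the vertices of a finite graph compute unbiased bits from nearby independent random sources, and that the resulting coordination cost is $\varepsilon$. Peretz and Kraizberg proved that the graph then has a leader profile of cost $O(\varepsilon\log(1/\varepsilon))$, and that one cannot always do better than $\varepsilon\sqrt{\log(1/\varepsilon)}$. We close this gap: there is always a leader profile of cost at most $4\varepsilon\sqrt{\ln(4/\varepsilon)}$.

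We also find the optimal order for every number of actions. If no action is played with probability above $1/m$ and the average disagreement is $\varepsilon$, then some leader profile has cost at most
\[
\varepsilon\left(1+40\sqrt{\ln(e/\varepsilon)/\ln m}\right).
\]
In particular, leader profiles are exactly optimal for atomless actions. For all $m$ and $\varepsilon$, this bound is attained up to a universal constant on graphs of maximum degree three.
\end{abstract}

\section{Introduction}

Every vertex of a network holds an independent random seed and must choose one of two actions after seeing only the seeds within distance $r$. Neighbors want to choose alike, and neither action may be favored in advance. The simplest way to coordinate is for each vertex to copy a fair coin tossed by one nearby vertex, its \emph{leader}. This works well exactly when the graph splits into communities of radius $r$ with few edges between them, a property known as amenability or hyperfiniteness. How much can be gained from more elaborate rules?

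Write $\Ibin$ for the least cost of an unbiased binary profile and $\Ilead$ for the least cost of a leader profile. Hutchcroft, Rospuskova, and Tamuz~\cite{HRT} (HRT) proved that $\Ilead\le\sqrt{8\Ibin}$. Earlier, Cs\'oka, Harangi, and Vir\'ag~\cite{CHV} had used entropy to limit local coordination under a uniform expansion hypothesis. Peretz and Kraizberg~\cite{PK} (PK) improved the bound of HRT to
\[
\Ilead\le 2h(\Ibin/2)=O\bigl(\Ibin\log(1/\Ibin)\bigr),
\]
where $h$ is the binary entropy function. They also constructed graphs with $\Ibin=O(\varepsilon)$ and $\Ilead=\Omega(\varepsilon\sqrt{\log(1/\varepsilon)})$, and suggested that their upper bound might be the true answer for general information structures.

We show that their lower bound is the true answer. For every graph and every information structure,
\[
\Ilead\le 4\,\Ibin\sqrt{\ln(4/\Ibin)}.
\]

\paragraph{The stopping argument.}
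Like PK, we expose the randomness in a fixed order and favor the sources that reveal the most about the output. The difference is that we stop early. Break the sources into fair bits, and let $h_t$ be the size of the step that bit $t$ causes in the conditional expectation of the output. A player stops at bit $t$ with probability about $h_t^2$, and follows the source that owns this bit.

Now change the output on an event $A$ of probability $p$. Conditioning on $A$ gives the bits a drift whose expected squared length is at most $2\ln(1/p)$. The change in the stopping rule is controlled by the inner product of this drift with the steps $h_t$, discounted by the chance of not having stopped. The discounted steps have squared length $O(1)$ on \emph{every} sample path, including the atypical paths in $A$. The Cauchy--Schwarz inequality then gives $O(p\sqrt{\ln(1/p)})$.

\paragraph{More than two actions.}
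PK observe that their argument covers any fixed finite set of outputs, with constants depending on the set. We show that the loss in fact shrinks as the actions become more varied. With min-entropy $\ln m$ and average disagreement $\varepsilon$, leader profiles lose a factor of at most $1+40\sqrt{\ln(e/\varepsilon)/\ln m}$. Thus the optimality of leaders, which fails for two actions, holds in the limit of many actions.

\paragraph{Why the bounds cannot be improved.}
The examples of PK have unbounded degrees, whereas HRT are mainly concerned with networks of small degree. We extend the hyperplane construction of PK to $m$ actions and then realize it in a graph of maximum degree three. This matches our upper bounds, up to a universal constant, for all $m$ and $\varepsilon$. We also obtain the corresponding result for biased bits.

\section{The model}

We use the framework of~\cite[Section~2]{PK}. Let $G=(N,E)$ be a finite graph with at least one edge. An \emph{information skeleton} $\Sk=(N,K,B)$ consists of a finite set $K$ of sources and a nonempty set $B(i)\subseteq K$ for each player $i\in N$. A \emph{profile} adapted to $\Sk$ consists of independent random variables $(Z_j)_{j\in K}$ and outputs $(X_i)_{i\in N}$, where $X_i$ is a measurable function of $(Z_j)_{j\in B(i)}$. In the \emph{radius-$r$ model}, $K=N$ and $B(i)$ is the ball $B_r(i)$, and we write $(G,r)$ in place of $(G,\Sk)$.

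The \emph{average disagreement} of a profile is
\[
\frac1{|E|}\sum_{ii'\in E}\Prob(X_i\ne X_{i'}).
\]
For unbiased $\{\pm1\}$-valued outputs, the \emph{cost} is the edge average of $1-\operatorname{Cov}(X_i,X_{i'})$, which is twice the average disagreement. The infimum of this cost is $\Ibin(G,\Sk)$. For an integer $m\ge2$, let $\Ima(G,\Sk)$ be the infimum of the average disagreement over finite-valued profiles with
\[
\Prob(X_i=a)\le 1/m\qquad\text{for all players $i$ and all values $a$}.
\]

A \emph{leader assignment} chooses $L_i\in B(i)$ for every $i$. It \emph{cuts} the edge $ii'$ if $L_i\ne L_{i'}$. As shown in~\cite[Section~2]{PK}, the least cost $\Ilead(G,\Sk)$ of a leader profile equals the least proportion of edges cut by a leader assignment, and we take this as the definition. The graph is \emph{$(\varepsilon,\Sk)$-amenable} if $\Ilead(G,\Sk)\le\varepsilon$. Letting each player copy a uniform symbol held by its leader shows that
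\[
\Ibin\le\Ilead\le1\qquad\text{and}\qquad \Ima\le\Ilead .
\]

We often use that $x\mapsto x\sqrt{\ln(b/x)}$, with value $0$ at $x=0$, is continuous and concave on $[0,b]$ and increasing on $[0,b/\sqrt e\,]$.

\section{Bounds on the amenability parameter}

Our main result replaces the entropy bound~\cite[Theorem~3.2]{PK} by a bound of optimal order.

\begin{theorem}\label{thm:binary}
For every graph $G$ and information skeleton $\Sk$,
\[
\Ilead(G,\Sk)\le 4\,\Ibin(G,\Sk)\sqrt{\ln\frac{4}{\Ibin(G,\Sk)}}\,.
\]
\end{theorem}

\noindent\textbf{Proof overview.}
All players run the stopping rule from the introduction on the same bits and with the same thresholds. Each player stops with probability at least $1/2$, and those who do not stop try again. The chance that two players stop at different times is bounded by a relative entropy estimate, Lemma~\ref{lem:drift}.\ $\square$

\medskip
The next theorem covers any number of actions. Its leading coefficient is $1$.

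\begin{theorem}\label{thm:many}
For every $G$, $\Sk$ and $m\ge2$, writing $\Ima=\Ima(G,\Sk)$,
\[
\Ima\le\Ilead(G,\Sk)\le\Ima\left(1+40\sqrt{\frac{\ln(e/\Ima)}{\ln m}}\right).
\]
\end{theorem}

\noindent\textbf{Proof overview.}
Each player looks at its realized action $a$ and records the drift of the bits conditioned on playing $a$. The squared drift is accumulated until it reaches $\ln m$, which gives a random probability measure on the sources. When two players choose different actions we give up on their edge, and this accounts for the leading term. When they choose the same action, their measures are close on average.\ $\square$

\medskip
Both theorems are sharp up to constants, even in the radius-$r$ model with the smallest nontrivial degree bound.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ with the following property. For every $m\ge2$ and $\varepsilon\in(0,1]$ there are a graph $G$ of maximum degree at most three, a radius $r$, and a radius-$r$ profile with outputs uniform on $[m]$ and average disagreement at most $\varepsilon$, such that
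\[
\Ilead(G,r)\ge c\,\varepsilon\left(1+\sqrt{\frac{\ln(e/\varepsilon)}{\ln m}}\right).
\]
\end{theorem}

\noindent\textbf{Proof overview.}
Each of $k\asymp\ln(e/\varepsilon)$ sources gives a random sign to each of $m$ candidates, and a player outputs the candidate with the best weighted score. We build a weighted graph of such players, with total weight $e^{O(k)}$. Its weighted disagreement is $O(\sqrt{\ln m/k})$, while every leader assignment cuts weight at least $1/2$. Passing to degree three dilutes both costs by the same factor, up to constants, and this factor is only polynomial in $k$.\ $\square$

\medskip
Taking $m=2$, we conclude that
\[
\sup\{\Ilead:\ \Ibin\le\varepsilon\}=\Theta\bigl(\varepsilon\sqrt{\ln(4/\varepsilon)}\bigr)\qquad(0<\varepsilon\le1),
\]
whether the supremum runs over all skeletons or only over the radius-$r$ model (with arbitrary $r$) on graphs of maximum degree three. The last two results treat very diffuse and very biased outputs.

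\begin{corollary}\label{cor:atomless}
The minimum average disagreement over profiles with atomless real-valued outputs is exactly $\Ilead(G,\Sk)$.
\end{corollary}

\begin{proposition}\label{prop:biased}
Let $0<\delta\le1/2$ and $0<\eta\le1$. If some profile has $\{0,1\}$-valued outputs of mean $\delta$ and average disagreement at most $\eta\delta$, then
\[
\Ilead(G,\Sk)\le20\,\eta\left(1+\sqrt{\frac{\ln(2/\eta)}{\ln(1/\delta)}}\right).
\]
When $1/\delta$ is an integer, this is sharp up to a universal constant for every $\eta$, on graphs of maximum degree at most three.
\end{proposition}

\begin{remark}
We do not determine the best constant in Theorem~\ref{thm:binary}, or the exact size of the correction term in Theorem~\ref{thm:many} when $\ln m$ is much larger than $\ln(e/\Ima)$. Unlike the examples of PK, the profiles in Theorem~\ref{thm:lower} are not claimed to be equilibria.
\end{remark}

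\section{Proof of Theorem~\ref{thm:binary}}

Given a finite-valued profile, we may assume that each source is an infinite sequence of independent fair signs. Indeed, the outputs depend on only countably many events of each $\sigma(Z_j)$. These events can be encoded in one real random variable, which has the law of a Borel function of such a sequence.

List the bits of all sources in one sequence $\xi_1,\xi_2,\dots$, and let $o(t)\in K$ be the source that owns $\xi_t$. Put $\F_t=\sigma(\xi_1,\dots,\xi_t)$. A sequence $(w_t)$ is \emph{predictable} if $w_t$ is $\F_{t-1}$-measurable for each $t$. For an event $S$, define
\[
P^S_t=\Prob(S\mid\F_t),\qquad
v^S_t=\frac{\E[\xi_t\one_S\mid\F_{t-1}]}{P^S_{t-1}},
\]
with $v^S_t=0$ when the denominator vanishes. Thus $v_t^S\in[-1,1]$ is the mean of $\xi_t$ given $S$ and the earlier bits, and
\begin{equation}\label{eq:update}
P^S_t=P^S_{t-1}(1+v^S_t\xi_t).
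\end{equation}

The following lemma is an adaptive form of the entropic proof of Chang's level-one inequality~\cite{IMR,HL}. Its Gaussian counterpart is the entropy identity for the F\"ollmer drift (see~\cite{Lehec}).

\begin{lemma}\label{lem:drift}
Let $A\subseteq S$ be events, and let $(w_t)$ be nonnegative and predictable with $\sum_tw_t^2\le W$ almost surely, where $W$ is a constant. Then
\[
\E\sum_tP^A_{t-1}\,w_t\,|v^A_t-v^S_t|\le\Prob(A)\sqrt{2W\ln\frac{\Prob(S)}{\Prob(A)}}\,.
\]
\end{lemma}

\begin{proof}
We may assume $\Prob(A)>0$. By Pinsker's inequality, the relative entropy between two sign variables with means $v$ and $v'$ is at least $(v-v')^2/2$. The chain rule therefore bounds
\[
\tfrac12\,\E\Bigl[\sum_{t\le n}(v^A_t-v^S_t)^2\Bigm|A\Bigr]
\]
by the relative entropy of $\Prob(\cdot\mid A)$ with respect to $\Prob(\cdot\mid S)$ on $\F_n$. This is at most $\ln(\Prob(S)/\Prob(A))$, because the density is at most $\Prob(S)/\Prob(A)$. By predictability, the left side of the lemma equals $\Prob(A)\,\E[\sum_tw_t|v^A_t-v^S_t|\mid A]$. Now apply Cauchy--Schwarz.
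\end{proof}

We allow a player to postpone the choice of a leader by drawing a blank symbol $\dagger$.

\begin{lemma}\label{lem:rounds}
Let $D_i\in B(i)\cup\{\dagger\}$, $i\in N$, be jointly distributed, with $\Prob(D_i\neq\dagger)\ge\alpha>0$ for all $i$. Then
\[
\Ilead(G,\Sk)\le\frac1{\alpha|E|}\sum_{ii'\in E}\Prob(D_i\ne D_{i'}).
\]
\end{lemma}

\begin{proof}
Sample the family $(D_i)$ in independent rounds, and let $L_i$ be the first nonblank draw of player $i$. Consider the first round in which $i$ and $i'$ are not both blank. If their draws agree in that round, then $L_i=L_{i'}$. Hence
\[
\Prob(L_i\ne L_{i'})\le\frac{\Prob(D_i\ne D_{i'})}{\Prob\bigl((D_i,D_{i'})\ne(\dagger,\dagger)\bigr)}\le\frac{\Prob(D_i\ne D_{i'})}{\alpha}.
\]
Some realization of $(L_i)$ cuts at most the expected number of edges.
\end{proof}

Let $U_1,U_2,\dots$ be exponential variables of mean one, independent of each other and of the bits. For an unbiased sign variable $X$ determined by the bits, set
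\[
h^X_t=\E[X\xi_t\mid\F_{t-1}],\qquad
\tau_X=\inf\{t:U_t<(h^X_t)^2\}\in\mathbb N\cup\{\infty\}.
\]

\begin{lemma}\label{lem:stop}
Let $X,Y$ be unbiased sign variables with $p=\Prob(X\ne Y)$. Then
\[
\Prob(\tau_X<\infty)\ge\tfrac12
\qquad\text{and}\qquad
\Prob(\tau_X\ne\tau_Y)\le4p\sqrt{\ln(2/p)}.
\]
\end{lemma}

\begin{proof}
Write $h_t=h^X_t$ and $g_t=h^Y_t$. The martingale $M_t=\E[X\mid\F_t]$ satisfies $M_0=0$ and $M_t=M_{t-1}+h_t\xi_t$. Since $(a+x)e^{-x}\le a$ for $a\ge1$ and $x\ge0$, the process
\[
(1+M_t^2)\exp\Bigl(-\sum_{u\le t}h_u^2\Bigr)
\]
is a bounded supermartingale starting at $1$. As $M_t^2\to1$ almost surely,
\[
\Prob(\tau_X=\infty)=\E\exp\Bigl(-\sum_th_t^2\Bigr)\le\tfrac12 .
\]

For the second claim, put $q_t=\max(h_t^2,g_t^2)$ and $s_t=\exp(-\sum_{u<t}q_u)$. Given the bits, $s_t$ is the probability that neither rule has stopped before time $t$. Hence
\[
\Prob(\tau_X\ne\tau_Y)=\E\sum_ts_t\bigl|e^{-h_t^2}-e^{-g_t^2}\bigr|.
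\]
For $x^2\le q_t$, the inequality $ye^{-y}\le1-e^{-y}$ with $y=2x^2$ gives $(2xe^{-x^2})^2\le2(1-e^{-2q_t})$. By the mean value theorem,
\[
\Prob(\tau_X\ne\tau_Y)\le\sqrt2\;\E\sum_tw_t|h_t-g_t|,
\qquad w_t:=s_t\sqrt{1-e^{-2q_t}} .
\]
The weights are predictable and $w_t^2=s_t^2-s_{t+1}^2$, so $\sum_tw_t^2\le1$ on every path.

Let $A_+=\{X>Y\}$ and $A_-=\{X<Y\}$. Both have probability $p/2$, and $X-Y=2(\one_{A_+}-\one_{A_-})$. Therefore
\[
|h_t-g_t|\le2P^{A_+}_{t-1}|v^{A_+}_t|+2P^{A_-}_{t-1}|v^{A_-}_t|.
\]
Apply Lemma~\ref{lem:drift} to $A_+$ and to $A_-$, with $W=1$ and with $S$ the whole space, so that $v^S_t=0$. This gives
\[
\Prob(\tau_X\ne\tau_Y)\le\sqrt2\cdot4\cdot\frac p2\sqrt{2\ln(2/p)}=4p\sqrt{\ln(2/p)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Take an unbiased binary profile of cost $\varepsilon$. Let $D_i=o(\tau_{X_i})$, where $o(\infty)=\dagger$. If $o(t)\notin B(i)$, then $\xi_t$ is independent of $(X_i,\xi_1,\dots,\xi_{t-1})$, so $h^{X_i}_t=0$. Thus $D_i\in B(i)\cup\{\dagger\}$. The edge disagreement probabilities $p_{ii'}$ average to $\varepsilon/2$, so Lemmas~\ref{lem:rounds} and~\ref{lem:stop} and Jensen's inequality give
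\[
\Ilead(G,\Sk)\le\frac8{|E|}\sum_{ii'\in E}p_{ii'}\sqrt{\ln(2/p_{ii'})}\le4\varepsilon\sqrt{\ln(4/\varepsilon)}.
\]
Finally, let $\varepsilon$ tend to $\Ibin(G,\Sk)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

We keep the notation of the previous section and fix $T\ge\ln2$. For an event $S$, let $Q^S_t=\sum_{u\le t}(v^S_u)^2$, and define a random probability measure $\rho^S$ on $\mathbb N\cup\{\dagger\}$ by
\[
\rho^S(t)=\frac{\min(Q^S_t,T)-\min(Q^S_{t-1},T)}{T},
\qquad
\rho^S(\dagger)=\frac{(T-Q^S_\infty)_+}{T}.
\]
If $S$ depends only on the sources in $B(i)$, then $\rho^S(t)=0$ whenever $o(t)\notin B(i)$. Total variation distance is normalized as half the $\ell^1$ distance.

\begin{lemma}\label{lem:blank}
If $0<\Prob(S)\le e^{-T}$, then $\E[\rho^S(\dagger)\mid S]\le1/(eT)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:update}, under $\Prob(\cdot\mid S)$ the conditional mean of $P^S_t/P^S_{t-1}$ given $\F_{t-1}$ is $1+(v^S_t)^2\le\exp((v^S_t)^2)$. Hence $P^S_t\exp(-Q^S_t)$ is a bounded supermartingale under this measure. Since $P^S_t\to1$ almost surely on $S$, we get $\E[\exp(-Q^S_\infty)\mid S]\le\Prob(S)\le e^{-T}$. Now use $x_+\le e^{x-1}$ with $x=T-Q^S_\infty$.
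\end{proof}

\begin{lemma}\label{lem:nested}
Let $R\subseteq S$ be events and $A=S\setminus R$. Then
\[
\E\bigl[\one_R\,\|\rho^S-\rho^R\|_{\TV}\bigr]\le\frac{4.5}{\sqrt T}\,\Prob(A)\sqrt{\ln\frac{\Prob(S)}{\Prob(A)}}\,.
\]
\end{lemma}

\begin{proof}
Write $q_t=(v^S_t)^2$ and $q'_t=(v^R_t)^2$, with partial sums $Q_t,Q'_t$ and corresponding measures $\rho,\rho'$. Let $\tau$ be the first $t$ with $\max(Q_t,Q'_t)\ge T$, or $\infty$ if there is none. We claim that
\begin{equation}\label{eq:trunc}
T\|\rho-\rho'\|_{\TV}\le\sum_{t\le\tau}|q_t-q'_t|.
\end{equation}
If $\tau=\infty$, then no truncation occurs and the claim follows from the triangle inequality. Otherwise, by the symmetry of~\eqref{eq:trunc}, assume $Q_\tau\ge T$. Then $\rho$ is supported on $\{1,\dots,\tau\}$, so
\[
\|\rho-\rho'\|_{\TV}=\sum_{t\le\tau}(\rho(t)-\rho'(t))_+ .
\]
For $t<\tau$ we have $T(\rho(t)-\rho'(t))=q_t-q'_t$. At time $\tau$ we have $T\rho(\tau)=T-Q_{\tau-1}\le q_\tau$ and $T\rho'(\tau)=\min(q'_\tau,T-Q'_{\tau-1})$, whence
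\[
T(\rho(\tau)-\rho'(\tau))_+\le(q_\tau-q'_\tau)_++\sum_{t<\tau}(q'_t-q_t)_+ .
\]
Adding these terms proves~\eqref{eq:trunc}.

The weights $w_t=\one_{\{t\le\tau\}}(|v^S_t|+|v^R_t|)$ are predictable, and $\sum_tw_t^2\le2(Q_\tau+Q'_\tau)\le4(T+1)$. From $P^S_{t-1}=P^R_{t-1}+P^A_{t-1}$ and $P^S_{t-1}v^S_t=P^R_{t-1}v^R_t+P^A_{t-1}v^A_t$ we obtain
\[
P^R_{t-1}(v^S_t-v^R_t)=P^A_{t-1}(v^A_t-v^S_t).
\]
Combining this with~\eqref{eq:trunc} and Lemma~\ref{lem:drift},
\begin{align*}
T\,\E\bigl[\one_R\|\rho-\rho'\|_{\TV}\bigr]
&\le\E\sum_tP^R_{t-1}w_t|v^S_t-v^R_t|
=\E\sum_tP^A_{t-1}w_t|v^A_t-v^S_t|\\
&\le\Prob(A)\sqrt{8(T+1)\ln\frac{\Prob(S)}{\Prob(A)}}\,.
\end{align*}
Finally, $\sqrt{8(T+1)}\le4.5\sqrt T$ for $T\ge\ln2$.
\end{proof}

As in HRT and PK, we round the measures with the grand coupling of~\cite{KT,AS}. We use it in the following explicit form.

\begin{lemma}\label{lem:coupling}
Let $(Y_z)$ be independent exponential variables of mean one, indexed by a finite set. For a probability measure $\mu$ on this set, let $D(\mu)$ be the index minimizing $Y_z/\mu(z)$. Then $D(\mu)$ has law $\mu$, and $\Prob(D(\mu)\ne D(\nu))\le2\|\mu-\nu\|_{\TV}$.
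\end{lemma}

\begin{proof}
The first claim is standard. Let $d=\|\mu-\nu\|_{\TV}$. If $\mu(z)\nu(z)>0$, then
\[
\Prob(D(\mu)=D(\nu)=z)=\Bigl(\sum_y\max\Bigl\{\frac{\mu(y)}{\mu(z)},\frac{\nu(y)}{\nu(z)}\Bigr\}\Bigr)^{-1}\ge\frac{\min(\mu(z),\nu(z))}{1+d}.
\]
The sum over $z$ is at least $(1-d)/(1+d)\ge1-2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The first inequality was noted in Section~2. For the second, take a profile admissible for $\Ima$ and put $T=\ln m$. On the event $S=\{X_i=a\}$, let $\rho_i=\rho^S$. Push $\rho_i$ forward to $K\cup\{\dagger\}$ by the owner map, which does not increase total variation distances. Let $D_i$ be the draw from this measure given by Lemma~\ref{lem:coupling}, with the $Y_z$ independent of the bits. Then $D_i\in B(i)\cup\{\dagger\}$, and Lemma~\ref{lem:blank} gives
\[
\Prob(D_i\ne\dagger)\ge\alpha:=1-1/(eT).
\]

Fix an edge $ii'$ with disagreement probability $p$. Put $S_a=\{X_i=a\}$, $R_a=\{X_i=X_{i'}=a\}$, and $p_a=\Prob(S_a\setminus R_a)$, so that $\sum_ap_a=p$. Lemma~\ref{lem:nested} and the concavity of $\sqrt{\ln x}$ on $[1,\infty)$ yield
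\[
\sum_a\E\bigl[\one_{R_a}\|\rho^{S_a}-\rho^{R_a}\|_{\TV}\bigr]
\le\frac{4.5}{\sqrt T}\sum_{a:\,p_a>0}p_a\sqrt{\ln\frac{\Prob(S_a)}{p_a}}
\le4.5\,p\sqrt{\frac{\ln(1/p)}T}.
\]
The same estimate holds with $i$ and $i'$ exchanged. By the triangle inequality and Lemma~\ref{lem:coupling},
\[
\Prob(D_i\ne D_{i'})\le p+2\,\E\bigl[\one_{\{X_i=X_{i'}\}}\|\rho_i-\rho_{i'}\|_{\TV}\bigr]\le p+18\,p\sqrt{\frac{\ln(1/p)}T}.
\]
For $T\ge\ln2$ we have $eT-1\ge\sqrt T$, so $1/\alpha\le1+T^{-1/2}$. Also $1/\alpha\le2.14$. Hence
\[
\frac{\Prob(D_i\ne D_{i'})}\alpha\le p\Bigl(1+\frac1{\sqrt T}+39\sqrt{\frac{\ln(1/p)}T}\Bigr)\le p\Bigl(1+40\sqrt{\frac{\ln(e/p)}T}\Bigr).
\]
The right side is concave and continuous in $p$. Apply Lemma~\ref{lem:rounds} and Jensen's inequality, and let the average disagreement tend to $\Ima$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Let $k=\lfloor\frac12\ln(1/\varepsilon)\rfloor$, and let $k_0$ be a sufficiently large universal constant.

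First suppose that $k<\max(k_0,32\ln m)$. Then $\ln(e/\varepsilon)=O(\ln m)$, so it suffices to obtain $\Ilead=\Omega(\varepsilon)$. Take $r=\lceil1/\varepsilon\rceil$ and the cycle of length $2(2r+1)$. Every leader assignment cuts at least two edges, and splitting the cycle into two balls cuts exactly two. So $\Ilead=1/(2r+1)\in[\varepsilon/5,\varepsilon]$, and copying the leaders' uniform symbols gives the required profile.

From now on, $k\ge\max(k_0,32\ln m)$. Steps~1 and~2 adapt the hyperplane and path argument of~\cite[Section~5]{PK}, which treats weighted majorities. Step~3 bounds the disagreement for $m$ actions, and Steps~4 and~5 reduce the degrees.

\paragraph{Step 1 (A weighted instance).}
For $j\in[k]$, the source $Z_j$ consists of independent fair signs $\zeta_j(1),\dots,\zeta_j(m)$ and an independent uniform permutation $\sigma_j$ of $[m]$. For a nonzero $w\in[0,\infty)^k$, the \emph{score} of a candidate $a\in[m]$ is $\sum_jw_j\zeta_j(a)$. Let $X_w$ be the candidate with the highest score. Ties go to the smallest $\sigma_j(a)$, where $j$ is the first index with $w_j>0$. By symmetry, $X_w$ is uniform on $[m]$. It does not depend on $Z_j$ if $w_j=0$.

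The hyperplanes $u^\perp$, for $u\in\{0,\pm1\}^k\setminus\{0\}$, divide the open positive orthant into \emph{cells}. All $w$ in a cell $C$ give the same output, which we call $X_C$.

Let $W$ have $k$ independent exponential coordinates of mean one. Let $\gamma_j$ be the path obtained from $W$ by replacing $W_j$ with $t$, for $0<t\le W_j$. Almost surely, $\gamma_j$ lies in no hyperplane and meets the hyperplanes one at a time. Write $\beta_j(C)$ for the probability that it starts in the cell $C$.

Suppose that two cells share a facet $F\subset u^\perp$. If $u_j=0$, then $\gamma_j$ almost surely misses $F$. Otherwise $F$ is the graph of a linear function $t(w_{-j})$ over its projection $F'$ along coordinate $j$. The path crosses $F$ exactly when $W_{-j}\in F'$ and $W_j>t(W_{-j})$. This has probability
\begin{equation}\label{eq:kappa}
\int_{F'}e^{-\|w_{-j}\|_1-t(w_{-j})}\,dw_{-j}=\frac1{\|u\|_2}\int_Fe^{-\|w\|_1}\,d\mathrm{vol}_{k-1}(w),
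\end{equation}
which is the same for all $j$ with $u_j\neq0$.

Define a graph $H$ with edge weights $\kappa$ and the following players.
\begin{itemize}
\item Each cell $C$ is a player with $B(C)=[k]$ and output $X_C$. Cells sharing a facet are joined by an edge of weight~\eqref{eq:kappa}.
\item Each pair $(j,C)$ with $\beta_j(C)>0$ is a player with $B(j,C)=[k]\setminus\{j\}$, joined to $C$ by an edge of weight $\beta_j(C)$. To define its output, fix a value of $W$ for which $\gamma_j$ starts in $C$ and $W_{-j}$ is orthogonal to no nonzero vector in $\{0,\pm1\}^{k-1}$. The output is $X_w$, where $w$ is this value with coordinate $j$ set to zero.
\end{itemize}
A path crosses each hyperplane at most once, so the facets in one hyperplane have total weight at most $1$. There are $(3^k-1)/2$ hyperplanes, and hence at most $3^{k^2}$ cells. Consequently
\begin{equation}\label{eq:size}
\sum_e\kappa(e)\le3^k,\qquad |V(H)|,\,|E(H)|\le4^{k^2}.
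\end{equation}

\paragraph{Step 2 (Leader assignments are expensive).}

\begin{lemma}\label{lem:cut}
Every leader assignment on $H$ cuts edges of total weight at least $1/2$.
\end{lemma}

\begin{proof}
The path $\gamma_j$ defines a walk in $H$ from a player $(j,C)$ to the cell containing $W$. This walk uses each edge $e$ with probability at most $\kappa(e)$, and its first player cannot have leader $j$. So the probability that the cell of $W$ has leader $j$ is at most the weight of the edges with exactly one endpoint led by $j$. Sum over $j$. The probabilities add up to $1$, and each cut edge is counted twice.
\end{proof}

\paragraph{Step 3 (The profile is cheap).}

\begin{lemma}\label{lem:cheap}
If $p_e$ is the disagreement probability on the edge $e$ of $H$, then
\[
\sum_e\kappa(e)p_e\le7\sqrt{\ln m/k}.
\]
\end{lemma}

\begin{proof}
Write $\zeta(a)=(\zeta_j(a))_{j\in[k]}$. The outputs of $(j,C)$ and $C$ agree unless two of these vectors coincide outside coordinate $j$. Such edges therefore contribute at most $k\binom m22^{1-k}$.

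We turn to the edges between cells, and take $W$ independent of the sources. Along $\gamma_j$, candidates with the same value of $\zeta_j$ keep their relative order, and those with $\zeta_j=1$ gain on the others. Hence the winner changes at most once. Let $J_j$ be the event that it changes.

On $J_j$, the final winner $a=X_W$ has $\zeta_j(a)=1$. The initial winner $b$ has $\zeta_j(b)=-1$ and a strictly higher score than $a$ on the coordinates other than $j$. Thus flipping $\zeta_j(a)$ would make $a$ lose at $W$. The event $\{X_W=a\}$ is increasing in $\zeta_j(a)$, so the probability that $a$ wins with $\zeta_j(a)=1$ and loses after the flip equals $\E[\zeta_j(a)\one_{\{X_W=a\}}]$. Summing over $a$ and $j$,
\begin{equation}\label{eq:changes}
\sum_j\Prob(J_j)\le\E\sum_j\zeta_j(X_W)\le\E\max_a\sum_j\zeta_j(a)\le\sqrt{2k\ln m},
\end{equation}
by the usual bound on the maximum of $m$ subgaussian variables.

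Call the sources \emph{good} if every two of the vectors $\zeta(a)$ differ in at least $k/4$ coordinates. By Hoeffding's inequality, this fails with probability at most $\binom m2e^{-k/8}$. Fix the sources, and let $\Lambda$ be the total weight of the edges between cells with different outputs. The facet of such an edge lies in $u^\perp$, where $2u=\zeta(a)-\zeta(b)$ for some $a\ne b$. By~\eqref{eq:kappa}, the weight of this edge is counted once in $\sum_j\Prob(J_j\mid Z_1,\dots,Z_k)$ for each nonzero coordinate of $u$. Therefore $\Lambda\le k$ always, and
\[
\Lambda\le\frac4k\sum_j\Prob(J_j\mid Z_1,\dots,Z_k)\quad\text{for good sources}.
\]
Taking expectations and using~\eqref{eq:changes}, we obtain
\[
\sum_e\kappa(e)p_e\le\sqrt{32\ln m/k}+km^2e^{-k/8}.
\]
The last term is at most $ke^{-k/16}\le\sqrt{\ln m/k}$, since $k\ge\max(k_0,32\ln m)$.
\end{proof}

\paragraph{Step 4 (Realization with degree three).}
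Put $r=k^3$ and $M=5^{k^2}$, and give each edge $e$ of $H$ the multiplicity $M_e=\lceil M\kappa(e)\rceil$. Form $H'$ by subdividing every edge of $H$ into $2r+1$ edges of the same multiplicity. Each new vertex inherits the source set and the output of the nearer endpoint. Thus all vertices within distance $r$ of $v\in V(H)$ inherit from $v$, and $|V(H')|\le(2r+1)4^{k^2}$.

We replace vertices by expanders, a device from~\cite{PY}. By~\cite{Bol}, for every large even $n$ there is a cubic graph on $n$ vertices whose edge expansion is bounded below by a positive universal constant. Subdivide each of its edges once. For every $d\ge2$, this gives a graph of maximum degree three with $O(d)$ vertices and at least $d$ vertices of degree two, called \emph{ports}, in which every vertex set $S$ has at least $\theta\min(|S|,|S^c|)$ boundary edges. Here $\theta\in(0,1]$ is universal. Such a graph has diameter $O(\ln d)$.

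Build $G$ as follows, using each port at most once.
\begin{enumerate}
\item Replace each $v\in V(H')$ by such a graph $\mathcal Q_v$, its \emph{cluster}, with $d=k+\sum_{e\ni v}M_e$. For each edge $e=uv$ of $H'$, join $\mathcal Q_u$ and $\mathcal Q_v$ by a matching of size $M_e$. The clusters and matchings form the \emph{core}.
\item For each $j\in[k]$, take a binary tree of depth $O(k^2)$ with one leaf for each $v\in V(H')$ such that $j\in B(v)$. Join this leaf to a port of $\mathcal Q_v$ by a path of length $\lfloor r/2\rfloor+1$, called a \emph{connector}.
\end{enumerate}
The maximum degree is three. By~\eqref{eq:size}, the clusters have diameter $O(k^2)$, and the number of edges is $O(r3^kM+kr^24^{k^2})$, which is at most $4^kM$.

Place $Z_j$ at the root of tree $j$. Vertices of $\mathcal Q_v$ play the output of $v$. Vertices of tree $j$, and interior vertices of its connectors, play $\sigma_j(1)$. Each vertex lies within distance $r/2+O(k^2)\le r$ of every root that it uses, so this is a radius-$r$ profile with uniform outputs. Disagreement is possible only on the last edge of a connector and on the middle matching of a subdivided edge. By Lemma~\ref{lem:cheap}, the expected number of disagreeing edges is at most
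\begin{equation}\label{eq:disagree}
7M\sqrt{\ln m/k}+4^{k^2}+k(2r+1)4^{k^2}\le8M\sqrt{\ln m/k}.
\end{equation}

\paragraph{Step 5 (Leader assignments on $G$).}
We first check that the construction has created no useful new leaders.

\begin{lemma}\label{lem:ball}
For each $z\in V(G)$, the players $v\in V(H)$ whose clusters meet $B_r(z)$ have a common source.
\end{lemma}

\begin{proof}
A simple path that leaves the core and returns to it contains two whole connectors, and so is longer than $r$. Suppose that $z\in\mathcal Q_u$. Then every such $v$ is within distance $r$ of $u$ in $H'$, so there is at most one such $v$. Otherwise, $z$ lies in some tree $j$ or inside one of its connectors. A shortest path from $z$ to $\mathcal Q_v$ enters the core in a cluster $\mathcal Q_u$ with $j\in B(u)$ and then stays in the core. So $u$ is within distance $r$ of $v$ in $H'$, and $j\in B(u)=B(v)$.
\end{proof}

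Consider a leader assignment on $G$ that cuts $\Gamma$ edges. Label each $v\in V(H')$ by the leader $\lambda(v)$ of a uniformly random vertex of $\mathcal Q_v$. Suppose that the assignment splits $\mathcal Q_v$ into classes $S_1,S_2,\dots$ and cuts $\Gamma_v$ edges inside it. Then the expected number of vertices of $\mathcal Q_v$ whose leader is not $\lambda(v)$ is
\[
\sum_l\frac{|S_l|\,|S_l^c|}{|\mathcal Q_v|}\le\sum_l\min(|S_l|,|S_l^c|)\le\frac{2\Gamma_v}\theta .
\]
A matching edge between clusters with different labels is either cut or has such a vertex as an endpoint. Each vertex lies on at most one matching edge. Hence, for some choice of $\lambda$, the edges of $H'$ with differently labeled endpoints have total multiplicity at most $2\Gamma/\theta$. The same bound then holds for the restriction of $\lambda$ to $H$.

By Lemma~\ref{lem:ball}, each label can be replaced by a source common to all players of $H$ that carry it. This cuts no new edges, so Lemma~\ref{lem:cut} gives $M/2\le2\Gamma/\theta$. That is, $\Gamma\ge\theta M/4$.

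Finally, add isolated edges, on each of which both endpoints copy the same uniform symbol, until
\[
|E(G)|=\bigl\lceil8M\varepsilon^{-1}\sqrt{\ln m/k}\,\bigr\rceil .
\]
This is possible because $\varepsilon^{-1}\ge e^{2k}$, so the right side exceeds $4^kM$. By~\eqref{eq:disagree}, the average disagreement is at most $\varepsilon$, whereas
\[
\Ilead(G,r)\ge\frac{\theta M}{4|E(G)|}\ge\frac\theta{64}\,\varepsilon\sqrt{\frac k{\ln m}}.
\]
Since $k\ge32\ln m$ and $k=\Omega(\ln(e/\varepsilon))$, the theorem follows.\qed

\section{Additional proofs}

\begin{proof}[Proof of Corollary~\ref{cor:atomless}]
The value $\Ilead$ is attained by letting each player copy a uniform $[0,1]$ variable held by its leader in an optimal assignment. Conversely, take an atomless profile with average disagreement $\varepsilon$. For each $m$, partition $\mathbb R$ into finitely many intervals, each of probability at most $1/m$ for every output. Replacing each output by its interval creates no new disagreement, so $\Ima\le\varepsilon$. Let $m\to\infty$ in Theorem~\ref{thm:many}.
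\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:biased}]
Use the construction of Section~\ref{sec:many} with $T=\ln(1/\delta)$, except that a player with output $0$ always draws $\dagger$. By Lemma~\ref{lem:blank}, each draw is nonblank with probability at least $\delta/2.14$.

Consider an edge $ii'$ with disagreement probability $x\delta$, where $0\le x\le2$, and let $R=\{X_i=X_{i'}=1\}$. Each of the events $\{X_i=1\}\setminus R$ and $\{X_{i'}=1\}\setminus R$ has probability $x\delta/2$. Lemmas~\ref{lem:nested} and~\ref{lem:coupling} give
\[
\Prob(D_i\ne D_{i'})\le x\delta\Bigl(1+9\sqrt{\ln(2/x)/T}\Bigr).
\]
The right side is concave in $x$ on $[0,2]$ and increasing on $[0,1]$. The upper bound now follows from Lemma~\ref{lem:rounds} and Jensen's inequality.

For sharpness, apply Theorem~\ref{thm:lower} with $m=1/\delta$ and $\varepsilon=\eta/2$. On each edge,
\[
\sum_{a\in[m]}\Prob\bigl(\one_{\{X_i=a\}}\ne\one_{\{X_{i'}=a\}}\bigr)=2\,\Prob(X_i\ne X_{i'}).
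\]
So for some $a$, the outputs $\one_{\{X_i=a\}}$ have mean $\delta$ and average disagreement at most $2\varepsilon/m=\eta\delta$.
\end{proof}

\end{document}
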